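\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathfrak C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\res}{\!\upharpoonright\!}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}
\newtheorem{maintheorem}{Theorem}
\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{proposition}[fact]{Proposition}
\newtheorem{remark}[fact]{Remark}
\newtheorem{example}[fact]{Example}

\title{Minimal flows and Lascar strong types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We have two aims. The first is to give a one-page proof that equality of Lascar strong types, restricted to a Kim-Pillay type, is smooth only when it is trivial. This was established in special cases and conjectured in general by Krupi\'nski, Pillay and Solecki, and proved by Kaplan, Miller and Simon. Our argument needs only the existence of minimal flows and the Baire category theorem, and it applies equally to $G^{00}/G^{000}$ and to arbitrary bounded invariant equivalence relations on a complete type. The second aim is to obtain, by one short method, the exact Borel cardinalities found by Krupi\'nski, Pillay and Solecki.
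\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Kim-Pillay strong types form compact Hausdorff spaces, whereas Lascar strong types need not. Following a suggestion in \cite{CLPZ}, Krupi\'nski, Pillay and Solecki \cite{KPS} measured the difference by means of Borel reducibility.

Let us fix the setting. Throughout, $T$ is a complete countable theory, $\C$ is a monster model, and $M\prec\C$ is countable. Tuples are countable unless we say otherwise. The finest bounded invariant equivalence relation on a product of sorts is denoted by $E_L$, and the finest bounded $\emptyset$-type-definable one by $E_{KP}$. For a $\emptyset$-type-definable group $G$, possibly in infinitely many variables, $G^{000}$ and $G^{00}$ are the smallest subgroups of bounded index which are invariant and $\emptyset$-type-definable, respectively. Both $E_L$ and the coset relation of $G^{000}$ descend to Polish spaces of types over $M$, where one can ask if they are {\em smooth}, that is, Borel reducible to equality on $2^\N$.

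The paper \cite{KPS} is built around the following dichotomy. It is proved there for the examples then known and for a class of group extensions, and is proposed in general as Conjectures 1, 3 and 4.

\begin{maintheorem}\label{A}
(i) For every $E_{KP}$-class $X$, the relation $E_L\res X$ is trivial or non-smooth. In particular, the group $Gal_0(T)$ is trivial or non-smooth.\\
(ii) For every $\emptyset$-type-definable group $G$, the quotient $G^{00}/G^{000}$ is trivial or non-smooth.\\
In the non-smooth cases, $E_0$ is Borel reducible to the relation in question.
\end{maintheorem}

For its examples, which we recall in Section 3, \cite{KPS} proves more.

\begin{maintheorem}\label{B}
The Borel cardinality is $\ell^\infty$ for the many-sorted circles and for the product of the finite covers of $SL_2$. It is $E_0$ for the circles with covering maps, for the universal cover of $SL_2(\R)$ (also as a pure group), and for the extension of $SL_2$ by the circle.
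\end{maintheorem}

Two approaches to Theorem \ref{A} are in the literature. Kaplan, Miller and Simon \cite{KMS} build, one formula at a time, a type with many nearby conjugates at large Lascar distance, and then apply a criterion for embedding $E_0$. Kaplan and Miller \cite{KM} generalized this and treated groups. Krupi\'nski, Pillay and Rzepecki \cite{KPR} instead present the Lascar group as a quotient of a compact Hausdorff group, obtained from the $\tau$-topology on an Ellis group; see also \cite{KR}.

The proof given here uses no distance, no embedding criterion and no auxiliary compact group. Take a minimal flow of global types under the Lascar strong automorphisms. Smoothness makes one Lascar strong type comeager in it. A comeager class must contain the whole flow, and a class containing the flow is type-definable.

Several ingredients have a history. Letting Lascar strong automorphisms act on types, and covering by finitely many translates, are ideas from \cite{Pe,KMS}, which grew out of Newelski's work \cite{Ne}. Minimal flows were brought into model theory in \cite{Ne2} and into this problem in \cite{KPR}. Lemma \ref{flow} is classical. The pattern of the argument is that of the theorems of Pettis and of D.~E.~Miller \cite{Mi} on subgroups of Polish groups. What appears to be new is Proposition \ref{key}, which works directly with pairs of global types.

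Section 1 lists the standard facts we use. Section 2 contains the whole proof of Theorem \ref{A}. In Section 3 we prove Theorem \ref{B} and the result of \cite{KPS} on group extensions. Section 4 shows that the method also gives the stronger forms of Theorem \ref{A}(i) in \cite{KMS} and \cite{KPR}. The definable maps of \cite[Section 6]{KPS} are a separate topic, which we do not treat.

\section{Preliminaries}

We begin with descriptive set theory. We write $\leq_B$ for Borel reducibility and $\sim_B$ for bi-reducibility, and we identify a quotient with its equivalence relation. The relation $E_0$ is eventual equality on $2^\N$, and $\ell^\infty$ is the relation of having bounded difference on $\R^\N$.

\begin{fact}\label{dst}
(i) \cite{HKL} If a Borel equivalence relation $E$ is non-smooth, then $E_0\leq_B E$.\\
(ii) \cite[24.20]{Ke} A continuous surjection of compact metrizable spaces has a Borel section. So if it reduces $E$ to $F$, then $E\sim_B F$.\\
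(iii) \cite{Ro} Every $K_\sigma$ equivalence relation is Borel reducible to $\ell^\infty$.\\
(iv) (Weiss; see \cite[1.5 and 1.20]{JKL}) The orbit relation of a Borel action of a finitely generated abelian group is Borel reducible to $E_0$.
\end{fact}

None of these is needed for non-smoothness. Part (i) gives the last sentence of Theorem \ref{A}, and the other parts serve to identify Borel cardinalities.

For a group $H$, an {\em $H$-flow} is a non-empty compact Hausdorff space on which $H$ acts by homeomorphisms. By Zorn's lemma, every flow has a minimal subflow. In a minimal flow, finitely many translates of any non-empty open set cover the space.

We turn to model theory. Global types are realized in a larger monster model $\C'\succ\C$. Invariant relations, being unions of complete types over $\emptyset$, extend to $\C'$.

\begin{fact}[\cite{CLPZ,LP,GN}]\label{mt}
(i) Tuples with the same type over a model are equivalent under every bounded invariant equivalence relation.\\
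(ii) The $E_L$-classes are the orbits of the normal subgroup $Autf_L(\C)$ of $Aut(\C)$ generated by the pointwise stabilizers of small models.\\
(iii) $E_L$ is the transitive closure of the type-definable relation of beginning an infinite indiscernible sequence. The associated graph distance $d$ is the Lascar distance.\\
(iv) \cite[Lemma 4.18]{LP} On the realizations of a complete type over $\emptyset$, $E_{KP}$ is the finest bounded $\emptyset$-type-definable equivalence relation.\\
(v) $G^{000}$ is normal in $G$, and is a countable union of $\emptyset$-type-definable sets.
\end{fact}

Let $E$ be a bounded invariant equivalence relation and $X$ a type-definable union of $E$-classes. By (i), $X$ is type-definable over $M$, and $E$ induces an equivalence relation on $S_X(M)$. Smoothness and Borel cardinality of $E\res X$ always refer to this induced relation. The choice of $M$ is immaterial, by Fact \ref{dst}(ii) applied to the restriction map from a larger countable model. By (iii) and (v), the relations in Theorem \ref{A} are $K_\sigma$. The Borel cardinality of $Gal_0(T)$ is defined as that of $E_L\res X$, where $X$ is the $E_{KP}$-class of an enumeration of a countable model.

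\section{Smooth implies trivial}

The only dynamics we need is the topological zero-one law and the fact that maps between minimal flows preserve category (see \cite{Ke,Au}). We include the proofs.

\begin{lemma}\label{flow}
Let $Y$ be a minimal $H$-flow.\\
(i) Every $H$-invariant Borel function $Y\to2^\N$ is constant on a comeager set.\\
(ii) If $C\subseteq Y$ is comeager, then every subflow $D$ of $Y\times Y$ meets $C\times C$.
\end{lemma}
\pf (i) A non-meager invariant Borel set is comeager in some non-empty open set. It is then comeager in each translate of that set, and so in $Y$. Hence each coordinate of the function is constant on a comeager set.

(ii) We may assume that $D$ is minimal. Let $\rho\colon D\to Y$ be either projection; it is onto, as $Y$ is minimal. Let $Z\subseteq Y$ be closed and nowhere dense. If $\rho^{-1}[Z]$ had interior, finitely many of its translates would cover $D$. Then finitely many translates of $Z$ would cover $Y$, which is impossible. So $\rho^{-1}[C]$ is comeager in $D$ for both projections, and these two sets meet by the Baire category theorem.
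\epf

We say that a global type {\em implies $xEa$} if the $x$-part of its realizations is $E$-equivalent to $a$. The type may have further variables besides $x$; these play no role until Section 4.

\begin{proposition}\label{key}
Let $E$ be an invariant equivalence relation on the realizations of $p=tp(a)$, and let $H\leq Aut(\C)$ satisfy $[a]_E\subseteq Ha$. Let $Y$ be a minimal $H$-flow of global types containing $p(x)$. Suppose that the set $C$ of types in $Y$ which imply $xEa$ is comeager. Then $C=Y$, and $E$ is $\emptyset$-type-definable.
\end{proposition}
\pf Take $q\in C$ and $q'\in Y$. Let $b,b'$ realize their $x$-parts, and put $r=tp(b,b'/\emptyset)$. Taking the variables of $s$ and $s'$ disjoint, define
$$D=\{(s,s')\in Y\times Y: s(x)\cup s'(x')\cup r(x,x')\mbox{ is consistent}\}.$$
This set contains $(q,q')$. It is closed by compactness, and it is $H$-invariant because $r$ has no parameters. By Lemma \ref{flow}(ii), it meets $C\times C$. So $r$ is realized by a pair of tuples which are both $E$-equivalent to $a$. As $E$ is invariant, $bEb'$. Thus $q'\in C$, and $C=Y$.

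Now let $\pi(x,y)$ be the set of formulas $\varphi(x,y)$ such that $\varphi(x,a)$ belongs to every type in $Y$. Since $Y$ is compact, every completion of $\pi(x,a)$ over $a$ extends to a type in $Y$. So $\pi(x,a)$ implies $xEa$, and by conjugation $\pi(x,b)$ implies $xEb$ for every $b\models p$. On the other hand, if $bEa$, then $b=\sigma a$ for some $\sigma\in H$. Since $\sigma Y=Y$, every type in $Y$ then contains $\pi(x,b)$ as well as $\pi(x,a)$. Therefore, for $b\models p$,
$$bEa\iff \pi(x,a)\cup\pi(x,b)\mbox{ is consistent}.$$
By conjugation, $a$ may be replaced here by any realization of $p$. The right-hand side is a type-definable condition on $(a,b)$.
\epf

\noindent{\em Proof of Theorem \ref{A}(i).} Let $f\colon S_X(M)\to2^\N$ be a Borel reduction of $E_L$ to equality. The group $H=Autf_L(\C)$ preserves $X$, so we can choose a minimal $H$-flow $Y\subseteq S_X(\C)$. Put $F(q)=f(q\res M)$ for $q\in Y$.

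The Borel function $F$ is $H$-invariant. Indeed, let $\sigma\in H$ and let $b\in\C$ realize $q$ over $M\cup\sigma^{-1}M$. Then $\sigma b\models(\sigma q)\res M$ and $\sigma b\,E_L\,b$.

By Lemma \ref{flow}(i), there is $a\in X$ such that comeagerly many types in $Y$ imply $xE_La$. By Proposition \ref{key}, $E_L$ is type-definable on $tp(a)$, so it agrees there with $E_{KP}$ by Fact \ref{mt}(iv). Hence $X=[a]_{E_L}$.
\epf

For groups, translations take the place of automorphisms.\medskip

\noindent{\em Proof of Theorem \ref{A}(ii).} Put $N=G^{000}$, and let $f\colon S_{G^{00}}(M)\to2^\N$ be a Borel reduction of the coset relation of $N$ to equality. Let $Y\subseteq S_{G^{00}}(\C)$ be a minimal flow for the action of $N$ by left translations. The function $q\mapsto f(q\res M)$ is $N$-invariant, so comeagerly many types in $Y$ lie in a single coset of $N$.

Let $b,b'$ realize any two types in $Y$. The pairs in $Y\times Y$ which have realizations $c,c'$ with $tp(c^{-1}c')=tp(b^{-1}b')$ form a subflow. By Lemma \ref{flow}(ii), some such $c,c'$ lie in the same coset, so $b^{-1}b'\in N$. Thus all of $Y$ lies in one coset.

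Let $Z$ be the set of elements of $G$ whose type over $M$ extends to a member of $Y$. It is type-definable, and $ZZ^{-1}\subseteq N$. Conversely, let $g\in N$ and $q\in Y$, and let $b\in G$ realize $q\res Mg$. Then $gb\models(gq)\res M$, so $b,gb\in Z$ and $g\in ZZ^{-1}$. Hence $N=ZZ^{-1}$ is type-definable. Being invariant, it is type-definable over $\emptyset$, and so $N=G^{00}$.
\epf

\section{Borel cardinalities of the examples}

Put $P=\prod_{n\geq1}\Z/n\Z$, and let $B$ be the dense subgroup of sequences having a bounded sequence of integer representatives. We regard $\widehat\Z$ as the subgroup of compatible sequences in $P$. Then $B\cap\widehat\Z=\Z$, because a bounded sequence has the same representative at infinitely many of the places $n=k!$.

We have $P/B\sim_B\ell^\infty$. One reduction is Fact \ref{dst}(iii). For the other we repeat coordinates, as in \cite{KPS}: if $\rho$ takes each value in $\N$ infinitely often, then $(t_m)_m\mapsto(\lfloor t_{\rho(n)}\rfloor\bmod n)_n$ reduces $\ell^\infty$ to $P/B$.

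All the examples will be handled as follows.

\begin{remark}\label{method}
Let $E$ be $E_L$ on a $\emptyset$-type-definable set $X$, or the coset relation of $G^{000}$ on $X=G$. Let $\Lambda$ be a dense subgroup of a compact metrizable abelian group $\Gamma$. Suppose that a continuous surjection $\lambda\colon S_X(M)\to\Gamma$ reduces $E$ to $\Gamma/\Lambda$. Then $X$ is a single $E_{KP}$-class (respectively, $G=G^{00}$), and $E\sim_B\Gamma/\Lambda$. If $\Lambda$ is infinite cyclic, then $E\sim_B E_0$.
\end{remark}
\pf A non-empty closed union of $E$-classes is the preimage of a non-empty closed $\Lambda$-invariant set, so it is all of $S_X(M)$. This gives the first claim, and Fact \ref{dst}(ii) gives the second. If $\Lambda$ is infinite cyclic, then $\Lambda\neq\Gamma$, since infinite compact groups are uncountable. Now apply Theorem \ref{A} and Fact \ref{dst}(iv).
\epf

The first two examples are those of \cite[Section 4]{CLPZ} and \cite[Example 3.3]{KPS}, with the $n$-th circle rescaled to have length $n$.

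\begin{example}\label{circles}\upshape
(a) For each $n\geq1$ there is a sort $\R/n\Z$, with its circular order and the map $x\mapsto x+1$. The set $X$ consists of all sequences $(a_n)_n$ with $a_n$ in the $n$-th sort of the monster model.\\
(b) Add the projections $\R/n\Z\to\R/m\Z$ for $m\mid n$, and let $X$ consist of the compatible sequences.
\end{example}

\begin{proposition}\label{circleprop}
In both cases $X$ is a single $E_{KP}$-class. We have $E_L\res X\sim_B\ell^\infty$ in (a), and $E_L\res X\sim_B E_0$ in (b).
\end{proposition}
\pf Both structures are definable in the real field, so we compute in a monster real closed field $K$. The $n$-th sort becomes $O/n\Z$, where $O$ is the convex hull of $\Z$ in $K$. Let $M$ contain the integer points, and put $\lambda(a)=(\lfloor a_n\rfloor)_n$. This depends continuously on $tp(a/M)$, and its range is $P$ in (a) and $\widehat\Z$ in (b). By Remark \ref{method}, it suffices to show that
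$$aE_Lb\iff\lambda(a)-\lambda(b)\in B.$$

The right-hand side says that, for some $k\in\N$ and all $n>2k$, the point $b_n$ lies on the arc from $a_n-k$ to $a_n+k$. So it defines a bounded invariant equivalence relation, which gives $(\Rightarrow)$.

For $(\Leftarrow)$, write $b_n=a_n+t_n$ with $|t_n|\leq k$. In (b) we can take $t_n$ independent of $n$, because $B\cap\widehat\Z=\Z$ and the terms of a compatible sequence share their fractional part. By subdividing, we may assume that $|t_n|\leq 1/4$ for all $n$. Let $M'$ be the substructure whose $n$-th sort is $(a_n+1/3,\,a_n+2/3)+\Z$.

Increasing bijections of $O$ which commute with $x\mapsto x+1$ induce automorphisms. They may be chosen sort by sort in (a), while in (b) one bijection is used for all sorts. A piecewise linear one will move any given element into $M'$ while fixing any given finite subset of $M'$. So $M'$ is an elementary substructure, by the Tarski-Vaught test. Piecewise linear ones also send $a$ to $b$ while fixing $M'$ pointwise. Hence $aE_Lb$, by Fact \ref{mt}(i).
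\epf

The remaining examples come from \cite{CP} and \cite[Section 3]{KPS}. The universal cover of $SL_2(\R)$ is the central extension of $SL_2(\R)$ by $\Z$ given by a normalized semialgebraic $2$-cocycle $h$ with values in $\{-1,0,1\}$. Parameters used in the definitions below are named by constants.

\begin{example}\label{groups}\upshape
Let $K$ be a monster real closed field. In each case $G=A\times Q$, with $(a,g)(a',g')=(a+a'+\eta(g,g'),gg')$. We also fix subgroups $A_1$ and $\Lambda$ of $A$.\\
(a) $A$ is a monster model of $(\Z,+,1)$, taken as a separate sort, $Q=SL_2(K)$ and $\eta=h$. Put $A_1=\bigcap_n nA$ and $\Lambda=\Z$.\\
(b) $A$ is $[0,1)\subseteq K$ with addition modulo $1$, $Q=SL_2(K)$ and $\eta=hc$, where $c\in\R/\Z$ has infinite order. Let $A_1$ be the subgroup of infinitesimals, and put $\Lambda=\Z c$.\\
(c) $A=P$, $Q=\prod_n SL_2(K)$ and $\eta(g,g')=(h(g_n,g'_n)\bmod n)_n$, so that $G$ is the product of the finite covers of $SL_2(K)$. Put $A_1=0$ and $\Lambda=B$.
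\end{example}

\begin{proposition}\label{groupprop}
In all three cases $G=G^{00}$. The Borel cardinality of $G/G^{000}$ is $E_0$ in (a) and (b), and $\ell^\infty$ in (c). The conclusion for (a) also holds in the pure group language.
\end{proposition}
\pf The compact group $\Gamma=A/A_1$ is $\widehat\Z$, $\R/\Z$ or $P$, and $\Lambda$ embeds densely in it. As $\eta$ takes values in $\Lambda$, the first coordinate gives a homomorphism $G\to A/(A_1+\Lambda)$. We show, along the lines of \cite{CP}, that its kernel is $N=G^{000}$. Remark \ref{method} then applies to $\lambda(a,g)=a+A_1$.

The kernel is invariant and has bounded index, so it contains $N$. For equality, it is enough that $N$ projects onto $Q$ and contains $\Lambda$ and $A_1$.

Write $Q=SL_2(R)$, where $R$ is $K$ or $\prod_nK$. The image of $N$ in $Q$ is normal and has bounded index. It contains the diagonal copy of $SL_2(K)$, since proper normal subgroups of $SL_2(K)$ are central. Taking commutators with $\mathrm{diag}(2,1/2)$, we find in it all elementary matrices over $R$. These generate $Q$, because every matrix in $SL_2(K)$ is a product of four elementary matrices, alternately upper and lower. So $N$ projects onto $Q$.

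It follows that $G=AN$, so $[G,G]\leq N$. The universal cover of $SL_2(\R)$ is perfect, so its element $(1,e)$ is a product of some number $r$ of commutators. Then $(j,e)$ is a product of $|j|r$ commutators. Mapping this into $G$, coordinatewise in (c), gives $\Lambda\leq[G,G]\leq N$.

Finally, take $M$ inside the standard model. By quantifier elimination, each $a\in A_1$ has the same type over $M$ as $2a$. Hence $a=2a-a\in N$, by Fact \ref{mt}(i).

In case (a) we have obtained $N=A_1[G,G]$. As $A$ has index at most $2$ in the centre $Z(G)$, we have $A_1=\bigcap_n\{z^n:z\in Z(G)\}$. So $N$ is invariant in the pure group. Passing to a reduct can only enlarge the components, so they are still $N$ and $G$. Fact \ref{dst}(ii), applied to the restriction of types to the group language, finishes the proof.
\epf

This proves Theorem \ref{B}. The next statement contains \cite[Corollary 4.5]{KPS}. The reduction is the one used there and in \cite{GK}. We choose the elements $a_g$ from a countable set, which removes the need for a selection theorem.

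\begin{proposition}
Let $G=A\times Q$ be the extension of a group $Q$ by a $Q$-module $A$ given by a normalized $2$-cocycle with finite image in $dcl(\emptyset)$, all of these being $\emptyset$-definable. Assume that $Q^{000}=Q^{00}$, and that $G^{000}$ contains a $Q$-invariant, $\emptyset$-type-definable subgroup $A_1$ of bounded index in $A$. Then $G^{00}/G^{000}$ is trivial or Borel equivalent to $E_0$.
\end{proposition}
\pf By Theorem \ref{A}(ii), we only need a reduction to $E_0$. Put $N=G^{000}$, and enumerate the countable group $A_0\subseteq dcl(\emptyset)$ generated by the values of the cocycle. The kernel of the action of $Q$ on $A/A_1$ is invariant and has bounded index, so it contains $Q^{000}$. Hence $(A_1+A_0)\times Q^{000}$ is a subgroup. It is invariant and has bounded index, so it contains $N$.

Let $(a,g)\in G^{00}$. Then $g\in Q^{00}=Q^{000}$, so $g$ lies in the projection of $N$. Since $A_1\leq N$, there is a first $a_g\in A_0$ with $(a_g,g)\in N$. By Fact \ref{mt}(v), $a_g$ is a Borel function of $tp(g/M)$. We have $(a,g)=(a-a_g,e)(a_g,g)$. So $tp((a,g)/M)\mapsto a-a_g+A_1$ is a Borel reduction of $G^{00}/N$ to the coset relation of $(N\cap A)/A_1$ in the compact metrizable group $A/A_1$. This subgroup is contained in $(A_1+A_0)/A_1$, so it is finitely generated, and Fact \ref{dst}(iv) applies.
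\epf

\section{Smoothness in a more general context}

We first recover \cite[Main Theorem A]{KMS}. The last paragraph of the proof is close to the proofs of Newelski's diameter theorem \cite{Ne} in \cite{Pe,Za}.

\begin{proposition}
Let $W\subseteq S_x(M)$ be a $G_\delta$ union of $E_L$-classes on which $E_L$ is smooth. If $tp(a/M)\in W$, then $[a]_{E_L}$ has finite Lascar diameter.
\end{proposition}
\pf Put $H=Autf_L(\C)$, and take a minimal $H$-flow $Y$ of global extensions of $tp(a)$. As $H$ is normal, we may move $Y$ by an automorphism so that one of its types implies $xE_La$. Then $\{q\in Y:q\res M\in W\}$ is a non-empty invariant $G_\delta$ set, so it is comeager. Define $F$ on this set as in the proof of Theorem \ref{A}(i), and make it constant elsewhere. By Lemma \ref{flow}(i) and Proposition \ref{key}, all types in $Y$ lie in one Lascar strong type, which must be that of $a$.

Thus $Y$ is the union of the closed sets $Y_n$ of types implying $d(x,a)\leq n$. Some $Y_n$ has interior, so $Y=\sigma_1Y_n\cup\dots\cup\sigma_kY_n$ with $\sigma_i\in H$. Then $Y=Y_m$ for $m=n+\max_i d(a,\sigma_ia)$. Since $Y$ is invariant, any fixed $q\in Y$ implies $d(x,\sigma a)\leq m$ for all $\sigma\in H$. So the diameter is at most $2m$.
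\epf

Finally, we obtain the smoothness theorem of \cite{KPR}. Here an automorphism fixing one class may move the others, so we let the flow consist of types of conjugates of $M$.

\begin{proposition}
Let $E$ be a bounded invariant equivalence relation on the realizations of a complete type over $\emptyset$, and let $X$ be a non-empty type-definable union of $E$-classes. If $E\res X$ is smooth, then $E$ is type-definable.
\end{proposition}
\pf Let $f\colon S_X(M)\to2^\N$ witness smoothness. Fix $a\in X$, and let $H\leq Aut(\C)$ be the setwise stabilizer of $[a]_E$, so that $Ha=[a]_E$. Let $\bar n$ be a small, possibly uncountable, tuple consisting of an enumeration $\bar m$ of $M$ and a representative $b$ of each $E$-class in $X$. Write $y$ and $x_b$ for the corresponding variables. Let $Y$ be a minimal subflow of the closure of the $H$-orbit of $tp(\bar n/\C)$.

For a global extension $q$ of $tp(\bar n)$, put
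$$t(q)=\{\varphi(x,\bar m):\varphi(a,y)\in q\}.$$
Equivalently, $t(q)=tp(\tau a/M)$ for any $\tau\in Aut(\C')$ sending a realization of $q$ to $\bar n$. The map $t$ is continuous. For $\sigma\in H$ it sends $tp(\sigma\bar n/\C)$ to $tp(\sigma^{-1}a/M)\in S_X(M)$, so $t[Y]\subseteq S_X(M)$.

By the second description, $t(q)$ lies in the class of a representative $b$ if and only if $q$ implies $x_bEa$. The latter condition is $H$-invariant, so $f\circ t$ is $H$-invariant on $Y$. By Lemma \ref{flow}(i), there is a single $b$ such that comeagerly many types in $Y$ imply $x_bEa$. Now apply Proposition \ref{key} with $x=x_b$.
\epf

\begin{thebibliography}{99}
\bibitem{Au} J. Auslander, {\em Minimal flows and their extensions}, North-Holland, 1988.
\bibitem{CLPZ} E. Casanovas, D. Lascar, A. Pillay, M. Ziegler, {\em Galois groups of first order theories}, J. Math. Log. 1 (2001), 305--319.
\bibitem{CP} A. Conversano, A. Pillay, {\em Connected components of definable groups and o-minimality I}, Adv. Math. 231 (2012), 605--623.
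\bibitem{GK} J. Gismatullin, K. Krupi\'nski, {\em On model-theoretic connected components in some group extensions}, J. Math. Log. 15 (2015); arXiv:1201.5221.
\bibitem{GN} J. Gismatullin, L. Newelski, {\em G-compactness and groups}, Arch. Math. Logic 47 (2008), 479--501.
\bibitem{HKL} L. Harrington, A. Kechris, A. Louveau, {\em A Glimm-Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. 3 (1990), 903--928.
\bibitem{JKL} S. Jackson, A. Kechris, A. Louveau, {\em Countable Borel equivalence relations}, J. Math. Log. 2 (2002), 1--80.
\bibitem{KM} I. Kaplan, B. Miller, {\em An embedding theorem of $\mathbb E_0$ with model theoretic applications}, J. Math. Log. 14 (2014); arXiv:1308.5515.
\bibitem{KMS} I. Kaplan, B. Miller, P. Simon, {\em The Borel cardinality of Lascar strong types}, J. London Math. Soc. 90 (2014), 609--630.
\bibitem{Ke} A. Kechris, {\em Classical descriptive set theory}, Springer, 1995.
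\bibitem{KPR} K. Krupi\'nski, A. Pillay, T. Rzepecki, {\em Topological dynamics and the complexity of strong types}, Israel J. Math. 228 (2018); arXiv:1510.00340.
\bibitem{KPS} K. Krupi\'nski, A. Pillay, S. Solecki, {\em Borel equivalence relations and Lascar strong types}, J. Math. Log. 13 (2013); arXiv:1204.3485.
\bibitem{KR} K. Krupi\'nski, T. Rzepecki, {\em Galois groups as quotients of Polish groups}, J. Math. Log. 20 (2020); arXiv:1804.09247.
\bibitem{LP} D. Lascar, A. Pillay, {\em Hyperimaginaries and automorphism groups}, J. Symbolic Logic 66 (2001), 127--143.
\bibitem{Mi} D. E. Miller, {\em On the measurability of orbits in Borel actions}, Proc. Amer. Math. Soc. 63 (1977), 165--170.
\bibitem{Ne} L. Newelski, {\em The diameter of a Lascar strong type}, Fund. Math. 176 (2003), 157--170.
\bibitem{Ne2} L. Newelski, {\em Topological dynamics of definable group actions}, J. Symbolic Logic 74 (2009), 50--72.
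\bibitem{Pe} R. Pel\'aez, {\em About the Lascar group}, PhD thesis, University of Barcelona, 2008.
\bibitem{Ro} C. Rosendal, {\em Cofinal families of Borel equivalence relations and quasiorders}, J. Symbolic Logic 70 (2005), 1325--1340.
\bibitem{Za} D. Zambella, {\em On the diameter of Lascar strong types (after Ludomir Newelski)}, arXiv:1605.00218.
\end{thebibliography}

\end{document}
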